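\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Periodicity and ends]{Periodicity and ends of positive solutions to the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions to $-\Delta u+u=u^p$ in $\R^N$ which decay in $N-1$ directions. In every dimension and for every subcritical $p$, we show that those with small nonzero Hamiltonian are periodic and are determined by their Hamiltonian. We then prove an analogue of the asymptotic theorem of Korevaar, Kusner and Solomon: an end of bounded width which carries a small nonzero force converges exponentially to one of these solutions. For the planar cubic equation, a recent classification by Wei and Yang allows us to remove the smallness assumption.
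\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 35J61, 35B08, 35B10, 35B40}

\section{Introduction}

This paper deals with positive solutions to
\begin{equation}\label{eq}
-\Delta u=f(u),\qquad f(u)=u^p-u,
\end{equation}
in $\R^N$ or in a cone. We always take $N\ge2$ and $p>1$, with $p<\frac{N+2}{N-2}$ if $N\geq3$, and we set $F(u)=\int_0^uf$. The solutions which decay in all directions are known.

\begin{theorem}\cite{GNN,K}\label{thQ}
Up to translations, there is exactly one positive solution $Q$ to \eqref{eq} in $\R^N$ tending to $0$ at infinity. It is radial, $Q'(r)<0$ for $r>0$, and $Q\sim-Q'\sim cr^{-(N-1)/2}e^{-r}$ as $r\to\infty$. The operator $-\Delta-f'(Q)$ has Morse index one, and its kernel is spanned by the first derivatives of $Q$.
\end{theorem}

Let us write $x=(z,t)\in\R^{N-1}\times\R$ and require only that
\begin{equation}\label{dec}
u(z,t)\to0\quad\text{as $|z|\to\infty$, uniformly in $t$.}
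\end{equation}
Besides $Q$ and the ground state of $\R^{N-1}$, there are now the periodic solutions found by Dancer \cite{D}. They play the role of the Delaunay surfaces, and they serve as ends for the entire solutions built in \cite{M} and \cite{DKPW}. Korevaar, Kusner and Solomon \cite{KKS} proved that a properly embedded annulus of nonzero constant mean curvature is a Delaunay surface, and that every properly embedded annular end converges exponentially to one. This leads to two questions. Is every solution satisfying \eqref{dec} periodic in $t$, apart from $Q$? Is every end asymptotic to a periodic solution?

For a solution satisfying \eqref{dec}, the Hamiltonian
\[
\HH(u)=\int_{\R^{N-1}}\tfrac12\big(|\nabla_zu|^2-u_t^2\big)-F(u)\,dz
\]
does not depend on $t$. Gui, Malchiodi and Xu \cite{GMX} obtained axial symmetry when $\HH(u)\ne0$. Farina, Malchiodi and Rizzi \cite{FMR} obtained it for periodic solutions, and showed that $u$ is a translate of $Q$ if it tends to $0$ along a half-line parallel to the $t$-axis. For other nonlinearities and $N\ge3$ there are quasiperiodic solutions \cite{PV}. Recently, Wei and Yang answered the first question in one case.

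\begin{theorem}\cite[Theorems 1.1 and 1.2]{WY}\label{thWY}
Let $N=2$ and $p=3$. Every positive solution to \eqref{eq}--\eqref{dec} has $\HH\in[0,\frac43]$, and each $h$ in this interval is attained by exactly one solution $U_h$, up to translations. Here $U_0=Q$ and $U_{4/3}=\sqrt2\operatorname{sech}z$. For $0<h<\frac43$, $U_h$ is periodic in $t$, and its least period is larger than $2\pi/\sqrt3$ and strictly decreasing in $h$.
\end{theorem}

Our first result holds for all $N$ and $p$. No symmetry, recurrence or closeness to a model is assumed.

\begin{theorem}\label{thA}
There is $h_0=h_0(N,p)>0$ such that, for each $0<h<h_0$, problem \eqref{eq}--\eqref{dec} has exactly one positive solution $U_h$ with $\HH=h$, up to translations. It is radially decreasing in $z$, and even and periodic in $t$. Its least period $T$ satisfies $h\sim cT^{-(N-1)/2}e^{-T}$ as $h\to0$. No positive solution has $\HH<0$.
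\end{theorem}

\noindent\textbf{Remark 1.} Solutions with large period were constructed in \cite{D,M}. What is new is that they exhaust all solutions with small nonzero Hamiltonian. In particular, in this range there are no aperiodic solutions, and no periodic ones with several different peaks.
\medskip

We turn to the second question. Let $K_\theta=\{|z|<\theta t,\ t>1\}$. A bounded positive solution to \eqref{eq} in $K_\theta$ will be called an \emph{end} if there is a Lipschitz function $\zeta:(1,\infty)\to\R^{N-1}$, with $|\zeta(t)|\le\theta_0t$ for some $\theta_0<\theta$, such that
\[
u(z,t)\to0\quad\text{as $|z-\zeta(t)|\to\infty$, uniformly in $K_\theta$.}
\]
Thus an end has bounded width, but it is not assumed to be straight. With the stress tensor
\[
\mathbf T=\big(\tfrac12|\nabla u|^2-F(u)\big)I-\nabla u\otimes\nabla u
\]
and any $\theta_1\in(\theta_0,\theta)$, its \emph{force} is the vector
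\[
\mathbf F=\lim_{t\to\infty}\int_{|z|<\theta_1t}\mathbf Te_N\,dz .
\]
We will see that the limit exists and does not depend on $\theta_1$.

\begin{theorem}\label{thB}
Let $u$ be an end with $h=|\mathbf F|>0$. Assume that either

$(a)$ $h<h_0(N,p)$, or

$(b)$ $N=2$ and $p=3$.

\noindent Then $h\le\frac43$ in case $(b)$. In both cases there are $c,C>0$ and a solution $V$, obtained from $U_h$ by a rigid motion, such that
\[
|u-V|+|\nabla(u-V)|\le Ce^{-c|x|}\quad\text{in $K_{\theta_1}\cap\{t>2\}$.}
\]
The end goes to infinity along the axis of $V$, in the direction of $\mathbf F$.
\end{theorem}

So the asymptotic behaviour which is prescribed in gluing constructions is in fact forced.

\begin{corollary}\label{cor}
Let $u>0$ solve \eqref{eq} in $\R^N$. Assume that, up to rigid motions, $u$ is an end as in Theorem \ref{thB} in each of $m$ disjoint cones, and that $u\to0$ as the distance from the $m$ corresponding curves tends to infinity. Then the $j$-th end is exponentially asymptotic to a copy of some $U_{h_j}$ along a half-line $a_j+\R_+\omega_j$, $|\omega_j|=1$, and
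\[
\sum_jh_j\omega_j=0,\qquad\sum_jh_j\,a_j\wedge\omega_j=0 .
\]
\end{corollary}

\noindent\textbf{Remark 2.} These results fall short of a full answer to the two questions. In particular, we have not been able to extend Theorem \ref{thWY} to all exponents in the plane. The number $h_0$ comes from a compactness argument, and ends with zero force are not treated. Theorem \ref{thWY} is taken from a recent preprint, whose proof we have not checked. It is used only in case $(b)$.
\medskip

Section 2 collects some properties of axially symmetric solutions, and Theorem \ref{thA} is proved in Section 3. In Section 4 we study the equation linearized at a periodic solution. Ends are treated in Section 5.

\section{Axially symmetric solutions}

Positive entire solutions to \eqref{eq} are bounded by a constant depending only on $N$ and $p$ (see \cite{PQS}). By the Harnack inequality they satisfy $|\nabla u|\le Cu$. Under \eqref{dec}, the functions $u$, $\nabla u$ and $D^2u$ decay exponentially in $z$, uniformly in $t$. Since $\operatorname{div}\mathbf T=0$, the vector $\int\mathbf Te_N\,dz$ is constant, and its last component is $\HH(u)$.

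We denote by $\Ss$ the set of positive solutions to \eqref{eq}--\eqref{dec} of the form $u(r,t)$, $r=|z|$, with $u_r<0$ for $r>0$. If $N=2$, axially symmetric means even in $z$. The following lemma is due to Gui, Malchiodi and Xu \cite{GMX} (see also \cite{FMR}), and we recall the argument.

\begin{lemma}\label{lemsym}
A positive solution to \eqref{eq}--\eqref{dec} with $\HH\ne0$ belongs to $\Ss$ after a translation.
\end{lemma}

\begin{proof}
The vector $E=\int z\,\mathbf T_{NN}\,dz$ is bounded and has constant derivative in $t$, so it is constant. Fix a unit vector $e\in\R^{N-1}$ and move the planes $\{z\cdot e=\lambda\}$ from $+\infty$ to the critical position $\bar\lambda$. For some $\lambda_n\uparrow\bar\lambda$ the reflection inequality fails at points $(z^n,t^n)$. Since $f'\le-\frac12$ near $0$, the maximum principle allows us to take $z^n$ bounded.

A limit of $u(z,t+t^n)$ has the same $\HH$ and $E$ as $u$. By the strong maximum principle and the Hopf lemma, it is symmetric about $\{z\cdot e=\bar\lambda\}$. Hence $\bar\lambda=e\cdot E/\HH$. So the critical planes for $e$ and $-e$ coincide, and all of them contain the line $\{z=E/\HH\}$.
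\end{proof}

\begin{lemma}\label{lemcpt}
For every $\gamma<1$ there is $C$ such that $u\le Ce^{-\gamma|z|}$ for all $u\in\Ss$. As a consequence, $\Ss\cup\{0\}$ is compact in $C^2_{loc}$, and $\HH$ is continuous on it.
\end{lemma}

\begin{proof}
By the maximum principle, it is enough to show that \eqref{dec} holds uniformly on $\Ss$. Otherwise $u_n(x^n)\ge\delta>0$, with $u_n\in\Ss$ and $|z^n|\to\infty$. Each $u_n$ is strictly monotone, hence stable, in the half-space $\{z\cdot z^n>0\}$. So a subsequence of $u_n(\cdot+x^n)$ converges to a bounded stable solution $v>0$ in $\R^N$. With $\chi=e^{-\varepsilon|x|}$, the equation and stability give
\[
A:=\int|\nabla(v\chi)|^2+v^2\chi^2=\int v^{p+1}\chi^2+\varepsilon^2\int v^2\chi^2\le\Big(\frac1p+\varepsilon^2\Big)A,
\]
which is false for small $\varepsilon$.
\end{proof}

A \emph{slab} is a set $\R^{N-1}\times(a,b)$ with $a,b$ finite. A \emph{Jacobi field} of $u$ is a solution to $-\Delta w=f'(u)w$ in $\R^N$ which is in $L^2$, and therefore in $H^2$, of every slab. Writing $u_i=\partial u/\partial x_i$, its \emph{fluxes}
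\[
J_i(w)=\int_{\R^{N-1}}u_iw_t-w\,u_{it}\,dz,\qquad1\le i\le N,
\]
do not depend on $t$. The next lemma uses the quotient of two Jacobi fields, an idea of Berestycki, Caffarelli and Nirenberg \cite{BCN}.

\begin{lemma}\label{lemodd}
Let $u\in\Ss$.

$(i)$ Let $w$ be a Jacobi field, odd in $z_1$, with $J_1(w)=0$ and
\[
\sup_t\inf_{a\in\R}\|(w-au_1)(\cdot,t)\|_{L^2}<\infty.
\]
Then $w$ is a multiple of $u_1$.

$(ii)$ $\HH(u)\ge0$, and equality implies that $u$ is a translate of $Q$.
\end{lemma}

\begin{proof}
We have $u_1=-z_1g$, with $g=-u_r/r$. Seen as a function on $\R^{N+1}\times\R$, $g$ is a positive solution to $-\Delta g=f'(u)g$, so $|\nabla g|\le Cg$. If $w$ is a Jacobi field which is odd in $z_1$, then $\sigma=w/u_1$ is smooth and $\operatorname{div}(u_1^2\nabla\sigma)=0$. By the Hardy inequality, $u_1\nabla\sigma$ is in $L^2$ of every slab. Setting
\[
e(t)=\int u_1^2|\nabla\sigma|^2dz,\qquad I(t)=\int\sigma u_1^2\sigma_t\,dz,
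\]
and observing that $J_1(w)=\int u_1^2\sigma_t\,dz$, we obtain
\begin{equation}\label{ric}
I'=e,\qquad|I(t)-aJ_1(w)|^2\le\|(w-au_1)(\cdot,t)\|_{L^2}^2\,e(t)\quad\text{for all $a\in\R$.}
\end{equation}

$(i)$ By \eqref{ric}, $I'\ge cI^2$ on the whole line. Hence $I\equiv0$, $e\equiv0$, and $\sigma$ is constant.

$(ii)$ We take the Jacobi field $w=tu_1-z_1u_t$, which comes from a rotation. Using $-u_{tt}=\Delta_zu+f(u)$ and integrating by parts,
\[
J_1(w)=\int u_1^2-z_1u_1u_{tt}+z_1u_tu_{1t}\,dz=\HH(u).
\]
By \eqref{ric} with $a=t$, the function $B=I-t\HH$ satisfies $B'=e-\HH\ge cB^2-\HH$. If $\HH\le0$, this forces $B\equiv0$, $\HH=0$ and $e\equiv0$. Then $w=t_0u_1$ for some $t_0$, so $u$ is radial about $(0,t_0)$, and Theorem \ref{thQ} applies.
\end{proof}

Lemmas \ref{lemsym} and \ref{lemodd} prove the last statement of Theorem \ref{thA}.

\section{Results with small Hamiltonian}

We fix $\frac12<\gamma<\gamma'<1$ with $p\gamma>1$, and we let $G$ be the fundamental solution of $-\Delta+1$. The asymptotics of $G$ and $Q$ give $(G+|\nabla G|)*e^{-\beta|x|}\le C_\beta Q$ for $\beta>1$. Therefore, if $|s_n|\le Ce^{-p\gamma|x|}$ and $s_n\to s$ locally uniformly, then
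\begin{equation}\label{green}
(G+|\nabla G|)*|s_n-s|\le o(1)\,Q\quad\text{in the whole of $\R^N$.}
\end{equation}

In this section $\|\cdot\|$ is the norm of $L^2(\R^{N-1})$. By Theorem \ref{thQ} and the Laplace method, as $s\to\infty$,
\begin{equation}\label{laplace}
\begin{gathered}
\Psi(s):=\|Q(\cdot,s/2)\|^2\sim cs^{-(N-1)/2}e^{-s},\\
\|(\nabla Q\pm Qe_N)(\cdot,\pm s/2)\|^2=o(\Psi(s)).
\end{gathered}
\end{equation}
For small $h>0$ we define $d=d(h)$ by $2\Psi(d)=h$, and we put $q=Q(\cdot,d/2)$. A \emph{peak} of $u\in\Ss$ is a number $t$ such that $u_t(0,t)=0$ and $u(0,t)>1$.

\begin{lemma}\label{lemshape}
Let $u\in\Ss$, with $\HH(u)=h>0$ small. Then the peaks of $u$ form an increasing sequence $(t_j)_{j\in\Z}$. Set $P_j=t_je_N$. As $h\to0$, uniformly in $u$ and $j$:

$(i)$ $u(\cdot+P_j)\to Q$ in $C^2_{loc}$, and $u(x)\le C\exp(-\gamma\min_j|x-P_j|)$;

$(ii)$ $t_{j+1}-t_j=d+o(1)$;

$(iii)$ if $s=t_j+\frac d2+o(1)$, then $\|u(\cdot,s)-2q\|+\|\nabla u(\cdot,s)\|=o(\|q\|)$.
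\end{lemma}

\begin{proof}
$(i)$ By Lemmas \ref{lemcpt} and \ref{lemodd}, any limit of $t$-translates of such solutions, as $h\to0$, is either $0$ or a translate of $Q$. Recall that $Q(0)>1$ and $Q''(0)<0$. So $u$ is close to $Q$ around each peak, and the gaps between peaks tend to infinity. Moreover, the set $\{u^{p-1}\ge1-\gamma'^2\}$ lies within a bounded distance of the points $P_j$.

There are infinitely many peaks in both directions. Otherwise the maximum principle would give $u\to0$ as $t\to+\infty$ or as $t\to-\infty$, and then $h=0$. Comparison with $C\sum_je^{-\gamma'|x-P_j|}$, a supersolution for $-\Delta+\gamma'^2$, gives the upper bound.

$(ii)$ and $(iii)$. We split the source in $u=G*u^p$ according to the nearest $P_j$, and apply \eqref{green} to each piece. With $W=\sum_jQ(\cdot-P_j)$, we find
\[
|u-W|+|\nabla(u-W)|\le o(1)W .
\]
Let $D=t_{j+1}-t_j$ and $s=t_j+\frac D2+o(1)$. By \eqref{laplace}, only the two adjacent peaks matter on $\{t=s\}$, and their gradients cancel to leading order. So
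\[
\|u(\cdot,s)-2Q(\cdot,D/2)\|^2+\|\nabla u(\cdot,s)\|^2=o(\Psi(D)).
\]
Computing $\HH$ on this hyperplane, we get $h=(2+o(1))\Psi(D)$. By \eqref{laplace} again, $D=d+o(1)$, and $(iii)$ follows.
\end{proof}

The gaps are therefore almost equal. In order to see that they are exactly equal, we compare all pairs of solutions at once.

\begin{proposition}\label{propuniq}
Let $\Ss_h$ be the set of $u\in\Ss$ with $\HH(u)=h$ and a peak at $t_0=0$. If $h>0$ is small, then $\Ss_h$ has at most one element.
\end{proposition}

\begin{proof}
We set $\rho(x)=\min_{j\in\Z}|x-jde_N|$ and
\[
D_h=\sup\big\{e^{\gamma\rho(x)}|u(x)-\tilde u(x)|:\ u,\tilde u\in\Ss_h,\ |t|\le2d\big\},
\]
which is finite by Lemma \ref{lemshape}. Assume that $D_h>0$ along a sequence $h\to0$. We choose $u,\tilde u\in\Ss_h$, with peaks $t_j$ and $\tilde t_j$, such that $w=(u-\tilde u)/D_h$ satisfies
\begin{equation}\label{half}
\sup_{|t|\le2d}e^{\gamma\rho}|w|\ge\tfrac12 .
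\end{equation}

\emph{Step 1: bounds for $w$.} For every $j$, the functions $u(\cdot+t_je_N)$ and $\tilde u(\cdot+\tilde t_je_N)$ belong to $\Ss_h$. By interior estimates, their difference is $O(D_h)$ in $C^1$ near $de_N$. Since the peaks are uniformly nondegenerate, the gaps $t_{j+1}-t_j$ and $\tilde t_{j+1}-\tilde t_j$ differ by at most $CD_h$. Hence $|t_j-\tilde t_j|\le C|j|D_h$. Using the definition of $D_h$ again, together with $|\nabla\tilde u|\le C\tilde u$, we obtain
\begin{equation}\label{wbound}
|w|\le C(1+|t|)e^{-\gamma|z|}\ \text{ in $\R^N$},\qquad|w|\le Ce^{-\gamma\rho}\ \text{ for $|t|\le\tfrac92d$.}
\end{equation}

\emph{Step 2: expansion of $w$.} We have $w=G*(bw)$, where $0\le b\le p\max(u,\tilde u)^{p-1}$. Along a subsequence, for $|j|\le4$, the function $w(\cdot+jde_N)$ converges to a decaying, axially symmetric Jacobi field of $Q$. By Theorem \ref{thQ}, this limit is $\alpha_jQ_t$ for some $\alpha_j\in\R$. Since $w_t(0)=0$, we have $\alpha_0=0$.

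We apply \eqref{green} to the restriction of $bw$ to each slab $\{|t-jd|<d/2\}$, $|j|\le4$. Outside these slabs $|bw|\le C(1+|t|)e^{-|z|}$, by \eqref{wbound}. If $|t|\le2d$ and $y=(y',y_N)$ has $|y_N|\ge\frac92d$, then
\[
|x-y|+|y'|\ge\Lambda(x):=\big(|z|^2+\tfrac{25}4d^2\big)^{1/2}.
\]
Writing $Q^j=Q(\cdot-jde_N)$, we conclude that, for $|t|\le2d$,
\begin{equation}\label{wexp}
w=\sum_{|j|\le4}\alpha_jQ^j_t+R,\qquad|R|+|\nabla R|\le o(1)\sum_{|j|\le4}Q^j+Cd\,e^{-\gamma'\Lambda}.
\end{equation}

\emph{Step 3: use of the Hamiltonian.} Let $s=(j+\frac12)d$, with $-2\le j\le1$. By \eqref{laplace} and \eqref{wexp},
\[
\|w(\cdot,s)-(\alpha_{j+1}-\alpha_j)q\|=o(\|q\|),\qquad\|\nabla w(\cdot,s)\|\le C\|q\| .
\]
Put $\bar u=\frac12(u+\tilde u)$. We compute $\HH(u)-\HH(\tilde u)=0$ on $\{t=s\}$ and divide by $D_h$. By Lemma \ref{lemshape} $(iii)$,
\begin{align*}
0&=\int\nabla_z\bar u\cdot\nabla_zw-\bar u_tw_t+\bar uw+O(\bar u^p|w|)\,dz\\
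&=\big(2(\alpha_{j+1}-\alpha_j)+o(1)\big)\|q\|^2 .
\end{align*}
Hence $\alpha_j=0$ for $|j|\le2$. The centres of $Q^{\pm3}$ and $Q^{\pm4}$ are at distance at least $d$ from $\{|t|\le2d\}$, and $\Lambda\ge\max(\rho,d)$. So \eqref{wexp} gives $e^{\gamma\rho}w\to0$ uniformly for $|t|\le2d$, against \eqref{half}.
\end{proof}

We denote the element of $\Ss_h$, when it exists, by $U_h$. The functions $U_h(z,t+t_1)$ and $U_h(z,-t)$ also belong to $\Ss_h$. Therefore $U_h$ is even and periodic, with least period $2L=t_1=d+o(1)$.

Let $U\in\Ss$ be even about $t=0$ and $t=L$. On axially symmetric functions in $H^1(\Sigma)$, where $\Sigma=\R^{N-1}\times(0,L)$, we consider the quadratic form
\[
\QQ(v)=\int_\Sigma|\nabla v|^2-f'(U)v^2 .
\]
Its eigenfunctions satisfy Neumann conditions. Since $\QQ(U)<0$, its first eigenvalue is negative, with an eigenfunction $\phi_1>0$.

\begin{lemma}\label{lemindex}
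If $U=U_h$ and $h$ is small, then $\QQ$ has Morse index one and trivial kernel.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $h\to0$, there are two $L^2$-orthonormal eigenfunctions with nonpositive eigenvalues. By Lemma \ref{lemshape}, $f'(U)\le-\frac12$ in $\Sigma$ outside a fixed ball. Testing with a cutoff function, we see that their $L^2$ norm outside $B_{2R}$ is at most $C/R$ for large $R$. In the limit we obtain two orthogonal eigenfunctions of $-\Delta-f'(Q)$, even in every variable, with nonpositive eigenvalues. This contradicts Theorem \ref{thQ}.
\end{proof}

We can now complete the proof of Theorem \ref{thA}.

\begin{proof}
We choose $h_0$ so that the above results hold for $h<h_0$. Only existence is left. Let $A$ be the set of $h\in(0,h_0)$ with $\Ss_h\ne\emptyset$. It is closed in $(0,h_0)$ by Lemma \ref{lemcpt}.

It is not empty. Indeed, there are periodic solutions which converge locally to $Q$ as the period tends to infinity \cite{D,M}, and they belong to $\Ss$ by \cite{FMR}. By Lemmas \ref{lemcpt} and \ref{lemodd}, their Hamiltonians are positive and tend to $0$.

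Finally, let $h\in A$. By Lemma \ref{lemindex} and the implicit function theorem, $U_h$ lies in a continuous family of positive solutions to \eqref{eq}--\eqref{dec}, parametrized by their least period. By uniqueness, $\HH$ is injective on this family, so its values fill a neighbourhood of $h$. Hence $A$ is open, and $A=(0,h_0)$.
\end{proof}

\section{Jacobi fields of periodic solutions}

We say that $U\in\Ss$ has \emph{index one} if $U_t\not\equiv0$, $U$ is even about $t=0$ and $t=L$, and $\QQ$ has Morse index one. In this case $\QQ\ge0$ on $\phi_1^\perp$, and any $v\perp\phi_1$ with $\QQ(v)=0$ belongs to the kernel of $\QQ$.

\begin{lemma}\label{lemnodal}
Let $U$ have index one.

$(i)$ $U_t$ has a strict sign in $\Sigma$, and $U_{tt}$ has a strict sign on each component of $\partial\Sigma$.

$(ii)$ If $N=2$, then
\begin{equation}\label{star}
\int_{t=0}\varphi\,U_{tt}\,dz\ne0\quad\text{for every $\varphi\ne0$ in the kernel of $\QQ$.}
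\end{equation}
\end{lemma}

\begin{proof}
$(i)$ Suppose that $U_t$ changes sign. Some nontrivial combination of its positive and negative parts is orthogonal to $\phi_1$, and so lies in the kernel. It has zero Dirichlet and Neumann data, which contradicts unique continuation. The rest follows from the strong maximum principle and the Hopf lemma.

$(ii)$ Let $\Pi=[0,\infty)\times[0,L]$. By Courant's argument, the sets $\Pi^\pm=\Pi\cap\{\pm\varphi>0\}$ are nonempty and connected. Each of them meets $\{z=0\}$. Otherwise $\psi=\varphi^\pm$ would vanish on this side, and
\[
0=\QQ(\psi)=2\int_\Pi U_z^2|\nabla(\psi/U_z)|^2 .
\]
Then $\psi$ would be a nonzero multiple of $U_z$ in $\Pi$, although it vanishes on an open set.

By Green's formula, $\int\varphi U_{tt}\,dz$ has the same value at $t=0$ and at $t=L$. Assume that this value is $0$. By unique continuation, $\varphi$ does not vanish identically on either side, so by $(i)$ it changes sign on both. Then the disjoint connected open sets $\Pi^+$ and $\Pi^-$ both meet all three sides of $\Pi$, and the exterior of $\Pi$ touches the three sides too. This yields a planar drawing of the graph $K_{3,3}$, which is impossible.
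\end{proof}

For $h<h_0$, the solution $U_h$ has index one and satisfies \eqref{star}, by Lemma \ref{lemindex}. The same is true for the solutions of Theorem \ref{thWY} with $0<h<\frac43$, suitably translated.

To see this, let $2L$ be the least period of $U_h$. Take a minimizer of $\|v\|_{H^1(\Sigma)}/\|v\|_{L^4(\Sigma)}$ which is nonnegative and symmetric decreasing in $z$; it exists by Steiner symmetrization. After normalization and reflection it gives an element of $\Ss$ for which $\QQ$ has Morse index one. It is not $\sqrt2\operatorname{sech}z$, because $-\partial_z^2+1-6\operatorname{sech}^2z$ has the eigenvalue $-3$ and $\pi^2/L^2<3$. By Lemma \ref{lemnodal} its least period is $2L$, so by Theorem \ref{thWY} it is a translate of $U_h$.

From now on, $\|\cdot\|_s$ denotes the norm of $L^2(\R^{N-1}\times(s-1,s+1))$.

\begin{proposition}\label{propjac}
Let $U$ have index one and satisfy \eqref{star}. Let $w$ be a Jacobi field of $U$ such that
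\[
J_1(w)=\dots=J_N(w)=0,\qquad\sup_s\inf_{a\in\R^N}\|w-a\cdot\nabla U\|_s<\infty .
\]
Then $w=a\cdot\nabla U$ for some $a\in\R^N$.
\end{proposition}

\begin{proof}
By symmetry, the derivatives of $U$ have zero fluxes. So we may assume that $w$ is orthogonal to $U_1,\dots,U_{N-1}$ in one slab. For a unit vector $e\in\R^{N-1}$, Lemma \ref{lemodd} $(i)$ shows that the odd part of $w$ with respect to $\{z\cdot e=0\}$ is a multiple of $e\cdot\nabla_zU$. By orthogonality it vanishes. Hence $w$ is axially symmetric.

Let $\Sigma_j=\Sigma+jLe_N$, let $\QQ_j$ be the corresponding form, and extend $\phi_1$ by even reflections. Since $U_t$ has a sign in $\Sigma_j$, there is $\alpha_j$ such that $v_j=w-\alpha_jU_t$ is orthogonal to $\phi_1$ in $\Sigma_j$. By our assumption and elliptic estimates, the norms $\|v_j\|_{H^2(\Sigma_j)}$ are bounded. On each component of $\partial\Sigma_j$ we have $U_t=0$, so that
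\begin{equation}\label{constr}
v_j=w,\qquad\int v_jU_{tt}\,dz=-J_N(w)=0 .
\end{equation}
The form $\QQ_j$ is a compact perturbation of the squared $H^1$ norm. By \eqref{star} it is positive, hence coercive, on the functions orthogonal to $\phi_1$ which satisfy the integral condition in \eqref{constr}.

Set $B_j=\int_{t=jL}ww_t\,dz$. By \eqref{constr}, $\int v_j\partial_tv_j\,dz$ equals $B_j$ at $t=jL$ and $B_{j+1}$ at $t=(j+1)L$. Therefore
\[
B_{j+1}-B_j=\QQ_j(v_j)\ge c\|v_j\|_{H^1(\Sigma_j)}^2,\qquad|B_j|\le C\|v_j\|_{H^1(\Sigma_j)} .
\]
The sequence $B_j$ is bounded and nondecreasing. So $\|v_j\|_{H^1(\Sigma_j)}\to0$, and then $B_j\to0$, as $j\to\pm\infty$. It follows that all the $B_j$ and all the $v_j$ vanish. By unique continuation, $w=\alpha_0U_t$.
\end{proof}

\section{Proofs of Theorem \ref{thB} and Corollary \ref{cor}}

Let $u$ be an end. Since $\Delta u\ge\frac12u$ wherever $u$ is small, we have $u+|\nabla u|\le Ce^{-c|z-\zeta(t)|}$ in every smaller cone, for $t\ge\frac32$. We multiply $u$ by a cutoff function of $|z|/t$ and by one of $t$, both equal to $1$ in $K_{\theta_1}\cap\{t>2\}$, and we keep the same name. Then $u$ is defined in $\R^N$ and
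\begin{equation}\label{pert}
-\Delta u=f(u)+g,\qquad|g|\le Ce^{-\kappa|x|},
\end{equation}
for some $\kappa>0$.

\begin{lemma}\label{lemstraight}
The force exists and does not depend on $\theta_1$. If $\mathbf F\ne0$, the graph of $\zeta$ lies within a bounded distance of a half-line parallel to $\mathbf F$.
\end{lemma}

\begin{proof}
By \eqref{pert}, $\operatorname{div}\mathbf T=g\nabla u$. So $\int\mathbf Te_N\,dz$ converges exponentially to $\int_{\R^N}g\nabla u$. By the decay of $u$, this limit is $\mathbf F$ for every $\theta_1$. Since $\mathbf T$ is symmetric, the torque $\int x\wedge\mathbf Te_N\,dz$ is bounded as well. Replacing $x$ by $(\zeta(t),t)$ changes the torque by a bounded amount. Hence $(\zeta(t),t)\wedge\mathbf F$ is bounded.
\end{proof}

We are ready to prove Theorem \ref{thB}. The scheme, in which decay is deduced from a classification of Jacobi fields by a blow-up argument, is familiar from the theory of minimal and constant mean curvature surfaces (see \cite{KKS}).

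\begin{proof}
After a rigid motion, the half-line of Lemma \ref{lemstraight} is the positive $t$-axis. Then $u\le Ce^{-c|z|}$ and, with $h=\pm|\mathbf F|$,
\begin{equation}\label{force}
\int\mathbf Te_N\,dz=he_N+O(e^{-\kappa t})\quad\text{as $t\to+\infty$.}
\end{equation}
Every limit of $u(z,t+t_n)$, $t_n\to\infty$, is a positive solution to \eqref{eq}--\eqref{dec} with $\HH=h$. By Theorems \ref{thA} and \ref{thWY}, we have $h>0$, with $h\le\frac43$ in case $(b)$, and the limit belongs to the set $\mathcal O$ of translates of $U_h$. Thus
\[
\varepsilon(s):=\inf_{V\in\mathcal O}\|u-V\|_s\to0\quad\text{as $s\to\infty$,}
\]
and the infimum is attained for large $s$.

Two elements of $\mathcal O$ which agree in a slab coincide, by analyticity. For the same reason, the nonzero first partial derivatives of $U_h$ are linearly independent in every slab. By periodicity, it follows that the $L^2$ distance of two elements of $\mathcal O$ in any slab of thickness $1$ or $2$ is uniformly comparable to $\min(1,\delta)$. Here $\delta$ is the length of the shortest translation taking one to the other.

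We claim that there is $\ell>0$ such that, for large $s$,
\begin{equation}\label{claim}
\varepsilon(s)\le\tfrac12\sup_{|s'-s|\le\ell}\varepsilon(s')+e^{-\kappa s/4}.
\end{equation}
If not, there are $s_n\ge4n$ such that $\varepsilon_n=\varepsilon(s_n)>e^{-\kappa s_n/4}$ and $\varepsilon(s)\le2\varepsilon_n$ for $|s-s_n|\le n$. Let $V_n$ attain $\varepsilon(s_n)$, and set
\[
w_n(x)=\varepsilon_n^{-1}(u-V_n)(x+s_ne_N).
\]
Comparing the minimizers on overlapping slabs, we get $\|w_n\|_s\le C(1+|s|)$ for $|s|\le n$. Along a subsequence, $V_n(\cdot+s_ne_N)\to V\in\mathcal O$. By \eqref{pert}, in every fixed slab,
\[
-\Delta w_n+w_n=b_nw_n+o(1)\ \text{ in $L^2$},\qquad0\le b_n\le Ce^{-c|z|},\quad b_n\to pV^{p-1}.
\]
So a subsequence of $w_n$ converges weakly in $H^2$ of every slab to a Jacobi field $w$ of $V$.

The convergence is strong. In fact, by the decay of $b_n$, $(-\Delta+1)(w_n-w)\to0$ in $L^2$ of every slab. Testing with $\eta^2(w_n-w)$, where $\eta=(e^{-|t|/2}-e^{-k/2})^+$, we get $\limsup_n\int\eta^2(w_n-w)^2\le Ck^3e^{-k}$ for every $k\ge1$. Elliptic estimates then give convergence in $H^2$ of every slab.

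The limit has the following properties.
\begin{itemize}
\item $\|w\|_0=1$, and $w$ is orthogonal to the derivatives of $V$ in $\{|t|<1\}$, by the minimality of $V_n$.
\item $\inf_a\|w-a\cdot\nabla V\|_s\le2$ for every $s$, because $\varepsilon(s_n+s)\le2\varepsilon_n$.
\item $J_i(w)=0$ for all $i$. Indeed, an integration by parts shows that the derivative of $u\mapsto\int\mathbf Te_N\,dz$ at $V$ is $-(J_1,\dots,J_N)$. By \eqref{force}, the values of this map at $u$ and at $V_n$ differ by $o(\varepsilon_n^2)$ on $\{t=s_n\}$.
\end{itemize}
If $U_h$ depends on $t$, these properties contradict Proposition \ref{propjac}.

In the remaining case, $N=2$, $p=3$, and we may take $V=\sqrt2\operatorname{sech}z$. The operator $-\partial_z^2-f'(V)$ has the simple eigenvalues $-3$ and $0$, and the rest of its spectrum is $[1,\infty)$. Since $w$ grows at most linearly,
\[
w=(\alpha\cos\sqrt3t+\beta\sin\sqrt3t)\operatorname{sech}^2z+(a_0+a_1t)V'(z).
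\]
From $J_1(w)=0$ we get $a_1=0$. The first derivative of $\HH$ vanishes at $V$. So the last component of \eqref{force}, divided by $\varepsilon_n^2$, gives in the limit
\[
0=\int w_z^2-w_t^2-f'(V)w^2\,dz=-3(\alpha^2+\beta^2)\int\operatorname{sech}^4z\,dz .
\]
Hence $w=a_0V'$, again a contradiction. This proves \eqref{claim}.

By \eqref{claim}, the function $m(s)=\sup_{s'\ge s}\varepsilon(s')$ satisfies $m(s+\ell)\le\frac12m(s)+e^{-\kappa s/4}$ for large $s$, so it decays exponentially. The minimizers at consecutive integers $s$ therefore differ by exponentially small translations, and they converge to some $V\in\mathcal O$ with $\|u-V\|_s\le Ce^{-cs}$. Elliptic estimates and the decay in $z$ give $|u-V|+|\nabla(u-V)|\le Ce^{-c|x|}$ for $t\ge0$. In the rest of the original cone, both $u$ and $V$ decay exponentially in $|x|$, together with their gradients.
\end{proof}

Finally, we prove Corollary \ref{cor}.

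\begin{proof}
Theorem \ref{thB} gives the asymptotic solutions $V_j$, and $u$ decays exponentially with the distance from the half-lines $a_j+\R_+\omega_j$. We apply the divergence theorem to $\mathbf T$ and to $x\wedge\mathbf T$ in a large ball, flattened inside each cone so that its boundary meets the corresponding axis in an orthogonal disc. By the axial symmetry of $V_j$, the $j$-th disc contributes $h_j\omega_j+o(1)$ and $h_ja_j\wedge\omega_j+o(1)$, respectively. The rest of the boundary contributes $o(1)$.
\end{proof}

\end{document}
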